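\documentclass[a4paper,11pt,reqno]{article}

\usepackage[plain]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
{\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Et}{\widehat{\mathrm{Et}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
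\newcommand{\hS}{\hat{\mathcal{S}}}
\newcommand{\GF}{G_{\FF}}
\newcommand{\sep}{\mathrm{s}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\mmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{Unramified Sections and Specialization of\\ Homotopy Rational Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quotation}
\noindent\small\textbf{Abstract.}
Let $X$ be a smooth projective curve of positive genus over a $p$-adic field, with a proper flat model.
We give a short proof that an unramified section of its fundamental group sequence specializes, as a map of profinite \'etale homotopy types, to a homotopy rational point of the special fibre.
Taking cochains recovers a theorem of J.~Schmidt without its hypotheses on the model.
The proof compares the section with a rational point over a finite extension and then applies obstruction theory in degree two.
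\end{quotation}

\section*{Introduction}

\subsection*{Sections as maps of homotopy types.}
Let $Z$ be a geometrically connected variety over a field $K$.
A \textbf{section} of $\pi_1(Z/K)$ is a continuous splitting of $\pi_1(Z)\to G_K$.
A \textbf{homotopy rational point} of $Z/K$ is a morphism $BG_K\to\Et(Z)$ in the homotopy category of profinite spaces over $BG_K$, where $\Et(Z)$ is the profinite \'etale homotopy type.
Every homotopy rational point induces a conjugacy class of sections.
A smooth projective curve of positive genus is a $K(\pi,1)$, so for such a curve the two notions agree, and we use the same letter for both.

\subsection*{The specialization problem.}
Let $X$ be such a curve over a $p$-adic field $k$ with valuation ring $\oo$ and residue field $\FF$.
Let $\fX/\oo$ be a proper flat model and $Y$ its reduced special fibre.
A section $s$ of $\pi_1(X/k)$ is \textbf{unramified} if its composition with $\spe\colon\pi_1(X)\to\pi_1(Y)$ kills inertia.
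It then \textbf{specializes} to a section $\bar s$ of $\pi_1(Y/\FF)$, defined by $\spe\circ s=\bar s\circ\rho$, where $\rho\colon G_k\to\GF$ is the projection.

If $Y$ has rational components, it is not a $K(\pi,1)$.
Schmidt asked in \cite{Sch15}, question~(\dag), whether the equation $\spe\circ s=\bar s\circ\rho$ nevertheless comes from a commutative square
\begin{equation}\tag{$*$}\label{eq:square}
 \vcenter{\xymatrix{
  BG_k \ar[r]^-{s} \ar[d]_-{B\rho} & \Et(X) \ar[d]^-{\spe} \\
  B\GF \ar[r]^-{\bar s} & \Et(Y).
 }}
\end{equation}
His main theorem (\cite{Sch15} Thm.~A and Thm.~4.1) provides the lower arrow and shows that the square commutes on cohomology cochains.
It assumes that the genus is at least $2$, that $\fX$ is regular, and that the points of the normalization of $Y$ over singular points on rational components are $\FF$-rational.
We prove the following stronger statement (see Thm.~\ref{thm:main}).

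\bigskip\noindent\textbf{Theorem A.} {\itshape
Let $X/k$ be a geometrically connected smooth projective curve of genus $\geq1$, let $\fX/\oo$ be any proper flat model, and let $s$ be an unramified section.
Then $\bar s$ is induced by a unique homotopy rational point of $Y/\FF$, and \eqref{eq:square} commutes in the homotopy category over $B\GF$.
In particular, for every constructible $\GF$-module $\Lambda$, it induces a commutative square of cochains with coefficients in $\Lambda$ in $\mathcal{D}^+(\underline{\mathrm{Ab}})$, and of equivariant cochains in $\mathcal{D}^+(\underline{\mathrm{Mod}}_{\GF})$.}

\bigskip
The proof has three steps.
First, for $\ell\neq p$, all sections induce the same map on $\HH^2(X,\ZZ_\ell(1))$; this is a cup product computation (Lem.~\ref{lem:rigid}).
Second, over a finite extension of $k$ we may therefore replace $s$ by a rational point, which extends to the model.
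With local duality it follows that an unramified section kills the degree two classes coming from the model (Prop.~\ref{prop:vanish}).
Third, since $G_k$ has cohomological dimension $2$, such classes on finite \'etale coverings of the model are the only obstructions to the commutativity of \eqref{eq:square} (Lem.~\ref{lem:criterion}).

\subsection*{Earlier work.}
The proof in \cite{Sch15} first determines the homotopy type of a singular curve by means of \'etale tubular neighbourhoods.
It uses this description to identify the obstructions with Chern classes of horizontal divisors.
It then shows that sections kill these classes, using stable reduction, coverings whose reductions have no rational components, rational singularities and weights.
None of these ingredients is needed below.
From \cite{Sch15} we retain the ideas of locating the obstruction in $\HH^2(G_k,\ZZ_\ell(1))$ and of enlarging $k$ because this group is torsion free.

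The sequel \cite{Sch16} proves a geometrically pro-$\ell$ form of the cohomological compatibility for all regular models, using a splitting of $\Et(Y)\to B\pi_1(Y)$ after an unramified base extension.
It also shows in general that sections and homotopy rational points correspond over a finite field, and it credits its referees with suggesting obstruction theory for the construction.
So the existence and uniqueness in Thm.~A are due to Schmidt; we include the short argument.
Obstruction theory for homotopy rational points goes back to Harpaz and Schlank \cite{HS13} and P\'al \cite{Pal}.
Passing to the neighbourhoods of a section is a standard device, see \cite{Sti13}.

The statement of Lem.~\ref{lem:rigid} is a variant of results of Esnault and Wittenberg (\cite{EW09} Cor.~3.3 and~3.4), which are closely related to the period-index theorem of Stix \cite{Sti10}.
We prove it directly.
As in \cite{EW09}, the starting point is the vanishing of $\HH^1(G_k,V)$ for the rational Tate module $V$ of the Jacobian.
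In place of cycle classes of sections we use the square of a tautological class, a construction borrowed from Morita's work on surface bundles (\cite{Mor89}; see \cite{LLSS} for other uses of Morita's classes in the study of sections).

Finally, a proof of the $p$-adic section conjecture has been announced in \cite{OAI26}.
That much deeper statement would give \eqref{eq:square} in genus $\geq2$, since $s$ would come from a $k$-rational point.
No result of the papers mentioned in this subsection is used in our proof.

\subsection*{Notation.}
The letter $\ell$ denotes a prime different from $p$.
For a variety $Z$ over $k$ or $\FF$, we write $Z^\sep$ for its base change to the separable closure.
A finite $\GF$-module is also regarded as a $G_k$-module and as a local system on every $\oo$-scheme.
Cohomology with $\ZZ_\ell$-coefficients is the inverse limit of cohomology with finite coefficients, and $\QQ_\ell$-coefficients are obtained by inverting $\ell$.
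The groups in these inverse systems will always be finite, so exact sequences pass to the limit.
We write $\hS$ for Quick's model category of simplicial profinite sets (\cite{Qui08}, \cite{Qui11}), $\mathcal{H}(\hS\downarrow BG)$ for the homotopy category over $BG$, and $C^\bullet(-,\Lambda)$ for continuous cochains.
On an \'etale homotopy type, these cochains compute \'etale cohomology.

\section{Preliminaries: Cohomology and profinite spaces}

\subsection*{Galois and \'etale cohomology.}
We use the following classical facts.

\begin{sect}\label{para:galois}
The groups $\GF$ and $G_k$ have cohomological dimension $1$ and $2$ respectively, and their cohomology groups with finite coefficients are finite.
We also need (see \cite{Mil06} Ch.~I, \S\S1--3):
\begin{enumerate}
 \item $\HH^2(G_k,\ZZ_\ell(1))=\ZZ_\ell$, and restriction to a finite extension $k'/k$ is multiplication by $[k':k]$.
 \item (Tate) For a finite $G_k$-module $M$ killed by $\ell^n$, the pairing
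 \[
  \HH^2(G_k,M)\times\Hom_{G_k}(M,\mmu_{\ell^n})\longrightarrow\HH^2(G_k,\mmu_{\ell^n})=\ZZ/\ell^n
 \]
 is perfect, and $\#\HH^1(G_k,M)=\#\HH^0(G_k,M)\cdot\#\HH^2(G_k,M)$.
 \item (Mattuck) For an abelian variety $J/k$, the group $J(k)$ has a subgroup of finite index isomorphic to $\oo^{\dim J}$. In particular, its torsion subgroup is finite.
\end{enumerate}
\end{sect}

\begin{sect}\label{para:etale}
Let $\fZ$ be a proper $\oo$-scheme with reduced special fibre $Z$.
By \cite{SGA1} Exp.~X Thm.~2.1 and proper base change, $Z$ and $\fZ$ have the same finite \'etale coverings and the same cohomology with finite local coefficients.
Thus $\Et(Z)\to\Et(\fZ)$ is a weak equivalence.
For example, $\Et(\Spec\oo)\simeq B\GF$.
For a model $\fX$, the map $\spe$ is by definition $\Et(X)\to\Et(\fX)\simeq\Et(Y)$.

Suppose $Z$ has pure dimension $1$, and let $C$ be the $\GF$-set of irreducible components of $Z^\sep$.
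Then (see \cite{SGA4} Exp.~IX \S4 and Exp.~X \S5):
\begin{enumerate}
 \item The degrees on the components identify $\HH^2(Z^\sep,\mmu_{\ell^n})$ with the permutation module $(\ZZ/\ell^n)^C$, compatibly in $n$.
 \item $\HH^2(Z^\sep,M)=0$ for every finite abelian $p$-group $M$, by Artin--Schreier theory.
\end{enumerate}
\end{sect}

\subsection*{Obstruction theory.}
All limits and fibres of spaces are taken in the homotopical sense.

\begin{sect}\label{para:compact}
A space is $\pi$-finite if it has finitely many components, each with finitely many non-trivial homotopy groups, all of them finite.
By \cite{BHH17} Cor.~7.4.9, $\hS$ presents the $\infty$-category of pro-objects in $\pi$-finite spaces.
So a profinite space is a cofiltered limit of $\pi$-finite spaces, which may be taken pointed and connected if it is.
The morphisms in $\mathcal{H}(\hS\downarrow BG)$ are the components of the spaces $\Map_{BG}(-,-)$ of maps over $BG$.

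A cofiltered limit of non-empty $\pi$-finite spaces is non-empty.
Indeed, the corresponding pro-object has no map to the empty space, so a simplicial profinite set representing it has a vertex, and this vertex is a point of the limit.
Applied to path spaces, this shows that two points in a cofiltered limit of $\pi$-finite spaces are homotopic as soon as they are homotopic at each level.
\end{sect}

\begin{sect}\label{para:EM}
Let $Q$ be a finite group, $A$ a finite $Q$-module and $n\geq2$.
Let $K_Q(A,n)\to BQ$ be the twisted Eilenberg--MacLane space.
Any fibration over $BQ$ with fibre $K(A,n)$, the given action on $A$ and a chosen section is equivalent to $K_Q(A,n)$ with its zero section.
For a space $\cT$ over $BQ$ we have
\[
 \pi_j\Map_{BQ}(\cT,K_Q(A,n))=\HH^{n-j}(\cT,A)
\]
(see \cite{GJ99} Ch.~VI).
Passing to filtered colimits gives the same formula for profinite $\cT$.
\end{sect}

\begin{sect}\label{para:postnikov}
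Let $W$ be a pointed connected $\pi$-finite space with fundamental group $Q$.
Let $H$ be $\GF$ or $G_k$, with a continuous homomorphism $H\to Q$, and put $L(H,W)=\Map_{BQ}(BH,W)$.
The Postnikov tower of $W$ is finite and starts with $\tau_{\leq1}W=BQ$.
Its $k$-invariants give fibre sequences
\[
 L(H,\tau_{\leq n}W)\longrightarrow L(H,\tau_{\leq n-1}W)\longrightarrow\Map_{BQ}(BH,K_Q(\pi_nW,n+1)),\qquad n\geq2.
\]
By \ref{para:galois} and \ref{para:EM}, the space on the right is $\pi$-finite, and it is connected and simply connected if $n>\mathrm{cd}\,H$.
Hence:
\begin{enumerate}
 \item $L(H,W)$ is $\pi$-finite.
 \item $L(\GF,W)$ is non-empty and connected.
 \item $\pi_0L(G_k,W)\to\pi_0L(G_k,\tau_{\leq2}W)$ is bijective.
\end{enumerate}
\end{sect}

\section{Sections and cohomology in degree two}

In this section $X/k$ is a geometrically connected smooth projective curve of genus $g\geq1$.
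Since $X$ is a $K(\pi,1)$, its cohomology is that of $\pi_1(X)$.
A section $s$ therefore induces pullback maps $s^*$, which respect cup products and are retractions of the maps $\HH^\bullet(G_k,-)\to\HH^\bullet(X,-)$.

\subsection*{Comparison with a rational point.}
We begin with $\ell$-adic coefficients.

\begin{lem}\label{lem:rigid}
All sections of $\pi_1(X/k)$ induce the same map $\HH^2(X,\ZZ_\ell(1))\to\HH^2(G_k,\ZZ_\ell(1))$.
\end{lem}

\begin{proof}
The target is torsion free, so we may use coefficients $\QQ_\ell(1)$.
Let $J$ be the Jacobian of $X$ and $V=\HH^1(X^\sep,\QQ_\ell(1))$ its rational Tate module.
By \ref{para:galois}~(ii) and the Weil pairing, the groups $\HH^1(G_k,J[\ell^n])$ and $\HH^2(G_k,J[\ell^n])$ have orders $m_n^2$ and $m_n$, where $m_n=\#J(k)[\ell^n]$.
These orders are bounded by \ref{para:galois}~(iii), so
\[
 \HH^1(G_k,V)=\HH^2(G_k,V)=0.
\]
By the first vanishing and the Hochschild--Serre spectral sequence, the sequence
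\[
 \HH^2(G_k,\QQ_\ell(1))\longrightarrow\HH^2(X,\QQ_\ell(1))\xrightarrow{\ \deg\ }\HH^2(X^\sep,\QQ_\ell(1))=\QQ_\ell
\]
is exact.
Every section retracts the first map, so all sections agree on the kernel of $\deg$.
It remains to find one class of non-zero degree that is killed by every section.

Let $\langle\,,\rangle\colon V\otimes V\to\QQ_\ell(1)$ be the perfect alternating pairing of Poincar\'e duality.
It identifies $\HH^1(X^\sep,V)=\HH^1(X^\sep,\QQ_\ell)\otimes V$ with $\mathrm{End}(V)$.
The element $\mathrm{id}_V$ is $G_k$-invariant.
Since $\HH^2(G_k,V)=0$, it lifts to a class $\kappa\in\HH^1(X,V)$.
Using $\langle\,,\rangle$ on the coefficients, put
\[
 \theta=\kappa\cup\kappa\in\HH^2(X,\QQ_\ell(1)).
\]
For every section $s$ we have $s^*\kappa\in\HH^1(G_k,V)=0$, hence $s^*\theta=0$.
To compute the degree, trivialize $\QQ_\ell(1)$ over $k^\sep$ and choose a symplectic basis $a_1,b_1,\dots,a_g,b_g$ of $V$.
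Then $\kappa$ restricts to $\sum_i(a_i\otimes b_i-b_i\otimes a_i)$ on $X^\sep$, and
\[
 \deg\theta=-2\sum_{i=1}^g\langle a_i,b_i\rangle\langle b_i,a_i\rangle=2g\neq0.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:ladic}
Let $h\colon X\to\fZ$ be an $\oo$-morphism to a proper $\oo$-scheme and $s$ a section of $\pi_1(X/k)$.
Then $s^*h^*$ is zero on $\HH^2(\fZ,\ZZ_\ell(1))$.
\end{cor}

\begin{proof}
By \ref{para:galois}~(i) we may replace $k$ by a finite extension, so assume that there is a point $x\in X(k)$.
By Lem.~\ref{lem:rigid}, $s^*h^*=(h\circ x)^*$.
Since $\fZ$ is proper, $h\circ x$ extends to $\Spec\oo$.
So $(h\circ x)^*$ factors through $\HH^2(\Spec\oo,\ZZ_\ell(1))=\HH^2(\GF,\ZZ_\ell(1))=0$.
\end{proof}

\begin{rem}
Line bundles are trivial on a point, so the same argument shows that $s^*$ kills the $\ell$-adic Chern class of every line bundle on $X$.
This is the form in which \cite{EW09} Cor.~3.4 is reproved in \cite{Sch15}.
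We will not need it.
\end{rem}

\subsection*{Finite coefficients.}
For unramified sections, the vanishing extends to all finite $\GF$-modules.

\begin{prop}\label{prop:vanish}
In the situation of Cor.~\ref{cor:ladic}, suppose that $\fZ$ is connected, that its reduced special fibre $Z$ has pure dimension $1$, and that $h_*\circ s\colon G_k\to\pi_1(\fZ)$ factors through $\GF$.
Then for every finite $\GF$-module $M$ the map $s^*h^*\colon\HH^2(\fZ,M)\to\HH^2(G_k,M)$ is zero.
\end{prop}

\begin{proof}
Let $\alpha\in\HH^2(\fZ,M)=\HH^2(Z,M)$, and let $\alpha^\sep\in\HH^2(Z^\sep,M)^{\GF}$ be its restriction.
We first show that $s^*h^*\alpha$ depends only on $\alpha^\sep$.
If $\alpha^\sep=0$, then $\alpha$ vanishes on the universal covering of $\fZ$.
That covering has trivial $\HH^1$, so by the Cartan--Leray spectral sequence $\alpha$ comes from $\HH^2(\pi_1(\fZ),M)$.
Its pullback to $G_k$ then comes from $\HH^2(\GF,M)=0$.

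We may treat the primary parts of $M$ separately.
If $M$ is a $p$-group, then $\alpha^\sep=0$ by \ref{para:etale}~(ii), and we are done.
Suppose that $\ell^n$ kills $M$.
By \ref{para:galois}~(ii), it suffices to show that $s^*h^*\alpha$ is killed by every $G_k$-map $M\to\mmu_{\ell^n}$.
As $\mmu_{\ell^n}$ is unramified, such a map is a map of $\GF$-modules and can be applied to $\alpha$ itself.
So we may assume $M=\mmu_{\ell^n}$.

By \ref{para:etale}~(i), $\alpha^\sep$ is now a function $C\to\ZZ/\ell^n$ that is constant on $\GF$-orbits.
Lift it, orbit by orbit, to an element of $(\ZZ_\ell^C)^{\GF}=\HH^2(Z^\sep,\ZZ_\ell(1))^{\GF}$.
Since $\mathrm{cd}\,\GF=1$, this element is the restriction of a class $\beta\in\HH^2(Z,\ZZ_\ell(1))=\HH^2(\fZ,\ZZ_\ell(1))$.
By the first paragraph, $s^*h^*\alpha$ is the reduction of $s^*h^*\beta$ modulo $\ell^n$, which is zero by Cor.~\ref{cor:ladic}.
\end{proof}

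\section{Specialization of homotopy rational points}

\subsection*{A cohomological criterion.}
We first consider spaces over $B\GF$ with simply connected fibre.

\begin{lem}\label{lem:criterion}
Let $\cW\to B\GF$ be a map of pointed connected profinite spaces that is an isomorphism on $\pi_1$.
Then the following hold in $\mathcal{H}(\hS\downarrow B\GF)$.
\begin{enumerate}
 \item There is exactly one morphism $\sigma\colon B\GF\to\cW$.
 \item If $f\colon BG_k\to\cW$ induces the zero map on $\HH^2(-,M)$ for every finite $\GF$-module $M$, then $f=\sigma\circ B\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\cW=\lim_iW_i$ with $W_i$ pointed, connected and $\pi$-finite.
Then $B\GF=\lim_iB\pi_1(W_i)$, so for $H=\GF$ and $H=G_k$ we have
\[
 \Map_{B\GF}(BH,\cW)=\lim\nolimits_iL(H,W_i).
\]
By \ref{para:postnikov}~(i), we may apply \ref{para:compact} to this limit.
Together with \ref{para:postnikov}~(ii), this proves (i).

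For (ii), by \ref{para:compact} and \ref{para:postnikov}~(iii) it suffices to show that $f$ and $\sigma\circ B\rho$ agree in $\pi_0L(G_k,\tau_{\leq2}W_i)$ for each $i$.
Put $A=\pi_2(W_i)$, a finite $\GF$-module, and
\[
 \mathcal{P}=\tau_{\leq2}W_i\times_{B\pi_1(W_i)}B\GF.
\]
The map $\mathcal{P}\to B\GF$ has fibre $K(A,2)$, and $\sigma$ provides a section.
Both the map and the section are defined over a finite quotient of $\GF$.
By \ref{para:EM}, $\mathcal{P}$ therefore represents $\HH^2(-,A)$ on profinite spaces over $B\GF$, with $\sigma$ as zero section.
Let $u\in\HH^2(\cW,A)$ be the class of the natural map $\cW\to\mathcal{P}$.
In
\[
 \pi_0L(G_k,\tau_{\leq2}W_i)=\pi_0\Map_{B\GF}(BG_k,\mathcal{P})=\HH^2(G_k,A),
\]
the images of $f$ and $\sigma\circ B\rho$ are $f^*u$ and $0$.
They agree by hypothesis.
\end{proof}

\subsection*{The specialization theorem.}
We apply the criterion to the covering of the model defined by the specialized section.

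\begin{thm}\label{thm:main}
Let $X$ be a geometrically connected smooth projective curve of genus $\geq1$ over the $p$-adic field $k$, and let $\fX/\oo$ be a proper flat model with reduced special fibre $Y$.
Suppose the section $s$ of $\pi_1(X/k)$ specializes to the section $\bar s$ of $\pi_1(Y/\FF)$.
\begin{enumerate}
 \item Exactly one homotopy rational point of $Y/\FF$ induces the conjugacy class of $\bar s$. We denote it by $\bar s$ too.
 \item The square \eqref{eq:square} commutes in $\mathcal{H}(\hS\downarrow B\GF)$.
 \item For every constructible (that is, finite) $\GF$-module $\Lambda$, the square
 \[
  \xymatrix{
   C^\bullet(\Et(X),\Lambda) \ar[r]^-{s^*} & C^\bullet(BG_k,\Lambda) \\
   C^\bullet(\Et(Y),\Lambda) \ar[r]^-{\bar s^*} \ar[u]^-{\spe^*} & C^\bullet(B\GF,\Lambda) \ar[u]_-{\rho^*}
  }
 \]
 commutes in $\mathcal{D}^+(\underline{\mathrm{Ab}})$.
 With $C^\bullet(-\times_{B\GF}E\GF,\Lambda)$ in place of $C^\bullet(-,\Lambda)$, it commutes in $\mathcal{D}^+(\underline{\mathrm{Mod}}_{\GF})$.
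\end{enumerate}
\end{thm}

\begin{proof}
By \ref{para:etale} we may replace $\Et(Y)$ by $\Et(\fX)$, pointed by the base point of $X$.
Put $\pi=\pi_1(\fX)$ and form the pullback along $B\bar s\colon B\GF\to B\pi$,
\[
 \cW=\Et(\fX)\times_{B\pi}B\GF,
\]
in pointed profinite spaces over $B\GF$.
Let $q\colon\cW\to\Et(\fX)$ be the projection.
Let $U$ run through the open subgroups of $\pi$ containing $\bar s(\GF)$, and let $\fX_U\to\fX$ be the corresponding pointed connected finite \'etale coverings.
We have $\bigcap U=\bar s(\GF)$ and $\Et(\fX_U)\simeq\Et(\fX)\times_{B\pi}BU$, so $\cW\simeq\lim_U\Et(\fX_U)$.
Hence $\cW$ is connected, $\pi_1(\cW)\to\GF$ is an isomorphism, and
\begin{equation}\label{eq:colim}
 \HH^2(\cW,M)=\varinjlim\nolimits_U\HH^2(\fX_U,M)
\end{equation}
for every finite $\GF$-module $M$.
Let $\sigma\colon B\GF\to\cW$ be the morphism of Lem.~\ref{lem:criterion}~(i).

\smallskip\noindent\textbf{(i):}
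A homotopy rational point induces the class of $\bar s$ if and only if its composition with $\Et(\fX)\to B\pi$ is homotopic to $B\bar s$ over $B\GF$, that is, if and only if it lifts to $\cW$.
So $q\circ\sigma$ is the unique such point.

\smallskip\noindent\textbf{(ii):}
On fundamental groups we have $\spe\circ s=\bar s\circ\rho$.
Therefore $\spe\circ s\colon BG_k\to\Et(\fX)$ has a pointed lift $f\colon BG_k\to\cW$ over $B\GF$.
For each $U$, let $X_U$ be the component of the base point in $X\times_{\fX}\fX_U$, and let $h_U\colon X_U\to\fX_U$ be the projection.
The group $\pi_1(X_U)=\spe^{-1}(U)$ contains $s(G_k)$.
So $X_U$ is a geometrically connected smooth projective curve over $k$, again of genus $\geq1$, and $s$ is a section of $\pi_1(X_U/k)$.
By uniqueness of pointed lifts to a covering, the projection of $f$ to $\Et(\fX_U)$ is $h_U\circ s$.
Prop.~\ref{prop:vanish} applies to each $h_U$, so by \eqref{eq:colim} the map $f^*$ is zero on $\HH^2(\cW,M)$ for all $M$.
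Lem.~\ref{lem:criterion}~(ii) gives $f=\sigma\circ B\rho$, and thus
\[
 \spe\circ s=q\circ f=q\circ\sigma\circ B\rho=\bar s\circ B\rho.
\]

\smallskip\noindent\textbf{(iii):}
Weak equivalences in $\hS$ induce isomorphisms on cohomology with finite local coefficients, and base change along $E\GF\to B\GF$ preserves weak equivalences (\cite{Qui11} Cor.~2.11).
So both cochain functors descend to functors from $\mathcal{H}(\hS\downarrow B\GF)$ to the respective derived categories.
Apply them to (ii).
\end{proof}

\end{document}
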